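\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MN}{\mathcal{M}_{\mathcal{N}}}
\newcommand{\MS}{\mathcal{M}^{\circ}_{\mathcal{N}}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hp}{H^1_{\mathrm{par}}}
\newcommand{\proof}{\noindent{\it Proof.\ \ }}
\newcommand{\done}{\ $\bigcirc$\medskip}
\newcommand{\remark}{\noindent{\bf Remark.\ }}
\newtheorem{Th}{THEOREM}[section]
\newtheorem{prop}[Th]{PROPOSITION}
\newtheorem{lem}[Th]{LEMMA}
\numberwithin{equation}{section}

\title{Moduli of flat bundles on open K\"ahler manifolds:\\ a short proof of the K\"ahler property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
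Brylinski and Foth studied the moduli space of flat unitary bundles with prescribed local monodromy on the complement of a normal crossings divisor in a compact K\"ahler manifold $X$. They proved that its smooth locus is symplectic, and K\"ahler if $X$ is projective. We prove both statements by means of a partition of unity and integration by parts in the Poincar\'e metric. Projectivity is never used, so we also obtain the K\"ahler property for every $X$, which they had conjectured.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,\lambda)$ be a compact connected K\"ahler manifold of dimension $n$, and let $U$ be the complement of a normal crossings divisor $D$ with smooth components $D_1,\dots,D_r$. Given conjugacy classes $\mathcal N=(\CC_1,\dots,\CC_r)$ in $U(N)$, write $\MN$ for the moduli space of irreducible flat unitary bundles on $U$ whose monodromy about $D_i$ belongs to $\CC_i$. Brylinski and Foth \cite{BF} used intersection cohomology to define a $2$-form $F$ on $\MN$. They showed that $F$ is symplectic, and K\"ahler when $X$ is projective. Their standing hypothesis is the vanishing of a relative cohomology group of $\pi_1(U)$, which serves to make $\MN$ smooth. We work on the smooth locus $\MS$, which is all of $\MN$ under that hypothesis (Proposition \ref{smooth}). There, tangent vectors $x,y$ are represented by bounded closed $1$-forms $\alpha,\beta$ with values in the adjoint bundle, and
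\begin{equation}\label{F}
F(x,y)=\int_U B(\alpha\wedge\beta)\wedge\lambda^{n-1},
\end{equation}
where $B$ is an invariant inner product on $\mathfrak u(N)$.

In \cite{BF} the closedness of $F$ comes from a theory of $L_2$ vector bundles and gauge groups, applied to a family of Deligne extensions. Non-degeneracy comes from Poincar\'e duality and the Hard Lefschetz theorem, by way of the comparison of $L_2$ and intersection cohomology in \cite{CKS}, \cite{KK}. We need none of these tools. Nearby flat bundles are isomorphic over small punctured polydiscs, by an explicit formula. Averaging the isomorphisms gives connections which differ by bounded forms, and closedness follows. Non-degeneracy requires only harmonic forms of degree one, and these are supplied by a single inequality of Hardy type. In this way we obtain

\begin{Th}\label{T1}
The form $F$ is symplectic on $\MS$.
\end{Th}

The K\"ahler property is proved in \cite{BF} by restricting to a curve cut out by hyperplanes and applying the theorem of Mehta and Seshadri \cite{MS}. Here it follows from one identity for the bracket of two vector fields and one more integration by parts.

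\begin{Th}\label{T2}
The form $F$ is K\"ahler on $\MS$, whether or not $X$ is projective.
\end{Th}

The non-projective case is conjectured in Section 8 of \cite{BF}, and we know of no earlier proof. The analytic results used for the two theorems are Rellich's lemma, elliptic regularity, the fact that a K\"ahler Laplacian preserves types, and the Newlander--Nirenberg theorem. Intersection cohomology enters only in Proposition \ref{same}, where we check that (\ref{F}) is the form defined in \cite{BF}.

For empty $D$ the symplectic form goes back to Atiyah--Bott \cite{AB}, Goldman \cite{G} and Karshon \cite{Kar}; for punctured curves see Biquard \cite{Biq} and \cite{GHJW}. Foth \cite{Fo} studied the singular points of $\MN$, and Pantev--To\"en \cite{PT} constructed shifted Poisson structures on derived moduli of local systems on open varieties. The Hodge theory of unitary local systems on $U$ is known in all degrees, by \cite{Zu}, \cite{T}, \cite{CKS}, \cite{KK}; Section 4 is a direct proof of the small part of it that we need. Several of our devices are borrowed. Pulling $F$ back from an affine space of connections is the method of \cite{AB} and \cite{BF}. The cut-off arguments are those of Gaffney \cite{Ga} and Andreotti--Vesentini \cite{AV}, and the use of a potential with bounded gradient comes from Donnelly--Fefferman \cite{DF} and Gromov \cite{Gr}. The intertwiner of Lemma \ref{local} is familiar from perturbation theory \cite{Ka}, and the test section of Lemma \ref{moser} is Moser's \cite{Mo}. Section 7 adapts the K\"ahler quotient argument known for compact $X$ \cite{Ko}.

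\section{The moduli space and its tangent spaces}

Put $G=U(N)$, $\g=\mathfrak u(N)$ and $\pi=\pi_1(U)$, a finitely presented group. Let $\gamma_i\in\pi$ be the class of a small loop around $D_i$, and $\Gamma_i$ the subgroup it generates. Let $Z$ be the set of irreducible $\rho:\pi\to G$ with $\rho(\gamma_i)\in\CC_i$ for all $i$. Thus $\MN=Z/G$. A choice of generators of $\pi$ embeds $Z$ in a power of $G$.

A representation $\rho$ defines a flat Hermitian bundle $V=(\tilde U\times\C^N)/\pi$, where $\tilde U$ is the universal cover. Let $\tg$ be the flat bundle of skew-Hermitian endomorphisms of $V$. A closed $\tg$-valued $1$-form lifts to $d\xi$, for a map $\xi:\tilde U\to\g$ satisfying
\begin{equation}\label{period}
\xi(\gamma x)=c(\gamma)+\Ad\rho(\gamma)\,\xi(x).
\end{equation}
Passing from the form to the cocycle $c$ identifies $H^1(U,\tg)$ with $H^1(\pi,\g)$. A cocycle is {\it parabolic} if each $c(\gamma_i)$ lies in the image of $\Ad\rho(\gamma_i)-1$. The classes of such cocycles form a subspace $\Hp\subset H^1(U,\tg)$.

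The velocity $\dot\rho\rho^{-1}$ of a path in $Z$ is a parabolic cocycle, and the velocities of paths in a $G$-orbit are the coboundaries. We call $\rho$ {\it smooth} if, near $\rho$, the set $Z$ is a submanifold whose tangent spaces consist of all parabolic cocycles. This is the usual meaning of a smooth point: the tangent spaces are the Zariski tangent spaces. By Schur's lemma the compact group $PU(N)$ acts freely on the smooth points. Hence their quotient $\MS$ is a manifold, its small charts lift to smooth families in $Z$, and
$$T_{[\rho]}\MS=\Hp .$$

\section{A criterion for smoothness}

This section serves only to show that the hypothesis of \cite{BF} is covered. We use the classical fact that, if $H^2(\pi,\g)=0$ at $\rho$, then near $\rho$ the space $\Hom(\pi,G)$ is a manifold whose tangent spaces are the spaces of $1$-cocycles. (All obstructions to deforming $\rho$ lie in that group; see \cite{GM}.)

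\begin{prop}\label{smooth}
If $H^2(\pi,(\Gamma_i),\g)=0$ at $\rho\in Z$, then $\rho$ is smooth.
\end{prop}

\proof A $\gamma_i$ of finite order imposes no condition on cocycles or on representations near $\rho$, so we may ignore it. The relative group sits in the exact sequence
$$H^1(\pi,\g)\to\bigoplus_i H^1(\Gamma_i,\g)\to H^2(\pi,(\Gamma_i),\g)\to H^2(\pi,\g)\to\bigoplus_iH^2(\Gamma_i,\g)=0.$$
Thus $H^2(\pi,\g)=0$, and the first arrow is onto. The first fact makes $\Hom(\pi,G)$ a manifold near $\rho$. The normal space to $\CC_i$ at $\rho(\gamma_i)$ is the cokernel of $\Ad\rho(\gamma_i)-1$, which is $H^1(\Gamma_i,\g)$. So the second fact says that evaluation on the $\gamma_i$ is transverse to $\prod\CC_i$ at $\rho$. Transversality and irreducibility are open conditions, and the claim follows.\done

\remark Vanishing with coefficients in $\mathfrak{su}(N)$ is enough. Indeed, the finite covering $U(N)\to PU(N)\times U(1)$ splits $Z$ locally as a product. The proof above applies to the first factor, and the second is a coset of a closed subgroup of $\Hom(\pi,U(1))$.

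\section{Harmonic $1$-forms in the Poincar\'e metric}

Let $J$ act on $1$-forms by $Jdx=dy$, $Jdy=-dx$, for holomorphic coordinates $x+\sqrt{-1}\,y$. We begin with the usual construction of a metric of Poincar\'e type (cf.\ \cite{Zu}).

\begin{lem}\label{metric}
There is a smooth proper function $\varphi:U\to[0,\infty)$ such that $\omega=\lambda-dJd\varphi$ satisfies $\omega\ge\lambda/2$ and, in the K\"ahler metric $\omega$,
$$|d\varphi|\le r\ \text{ on } U,\qquad d^*d\varphi\ge 1/2\ \text{ outside a compact set } K\subset U.$$
\end{lem}

\proof Choose a Hermitian metric on $\mathcal O(D_i)$ and a section $s_i$ defining $D_i$, and put $u_i=-\log|s_i|^2$. The form $dJdu_i$ is smooth on $X$ and does not change when $s_i$ is scaled. After scaling we may therefore assume that $u_i\ge1$ and that $\sigma=\sum u_i^{-1}dJdu_i$ lies between $-\lambda/(8n)$ and $\lambda/(8n)$. Put
$$\varphi=\sum\log u_i,\qquad\theta_i=d\log u_i,\qquad\tau=\sum\theta_i\wedge J\theta_i\ge0 .$$
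Then $\omega=\lambda-\sigma+\tau\ge\lambda/2+\tau$. In particular $|\theta_i|\le1$, and so $|d\varphi|\le r$.

Writing $\Lambda$ for the trace with respect to $\omega$, we have $d^*d\varphi=\Lambda\tau-\Lambda\sigma$ and $|\Lambda\sigma|\le1/4$. Near $D_i=\{z=0\}$ the $\lambda$-length of $\theta_i$ is comparable to $1/(|z|\log|z|^{-1})$. So the largest eigenvalue $\mu$ of $\tau$ relative to $\lambda-\sigma$ tends to infinity at $D$. Since $\Lambda\tau\ge\mu/(1+\mu)$, the last claim follows.\done

From now on norms refer to $\omega$ and to the measure $\omega^n/n$. Smooth forms on $X$ are bounded, because $\omega\ge\lambda/2$. Fix a smooth non-increasing function $\zeta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The functions $\zeta_k=\zeta(\varphi/k)$ have compact support, increase to $1$, and satisfy
$$\sup|d\zeta_k|\to0,\qquad\langle d\zeta_k,d\varphi\rangle\le0 .$$
Multiplying by $\zeta_k$ and passing to the limit gives Stokes' formula: $\int_Ud\eta=0$ whenever $\eta$ and $d\eta$ are integrable.

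Let $(E,\nabla)$ be a flat real vector bundle on $U$ with a parallel inner product. On $E$-valued $1$-forms the $L_2$ product is
$$(\alpha,\beta)=\int_U\langle\alpha\wedge J\beta\rangle\wedge\omega^{n-1},$$
and $J$ is an isometry. Let $W$ be the Hilbert space of sections $f$ with $f,\nabla f\in L_2$. We have $\zeta_kf\to f$ in $W$ for every $f\in W$.

\begin{lem}\label{hardy}
{\rm(a)} A smooth section $f$ with $\nabla f\in L_2$ lies in $W$, and $U$ has finite volume.

{\rm(b)} We have $\|f\|\le C\|\nabla f\|$ for all $f\in W$ which are $L_2$-orthogonal to the parallel sections. In particular $\nabla W$ is closed in $L_2$.
\end{lem}

\proof Suppose that $\nabla f\in L_2$, and that $f$ is smooth or in $W$. Since $\langle d\zeta_k,d\varphi\rangle\le0$,
\begin{align*}
\int\zeta_k|f|^2\,d^*d\varphi=\int\langle d(\zeta_k|f|^2),d\varphi\rangle
&\le2r\int\zeta_k|f|\,|\nabla f|\\
&\le\frac14\int\zeta_k|f|^2+4r^2\|\nabla f\|^2 .
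\end{align*}
The left side is at least $\frac12\int\zeta_k|f|^2-C\int_K|f|^2$. Letting $k\to\infty$ we get
\begin{equation}\label{H}
\|f\|^2\le C\Bigl(\|\nabla f\|^2+\int_K|f|^2\Bigr).
\end{equation}
This proves (a); for the volume take $E=\R$ and $f=1$.

If (b) failed, there would be sections $f_m\in W$, orthogonal to the parallel ones, with $\|f_m\|=1$ and $\|\nabla f_m\|\to0$. By Rellich's lemma a subsequence converges in $L_2(K)$, and by (\ref{H}) it converges in $W$. The limit would be non-zero, parallel, and orthogonal to itself.\done

Let $\HH$ be the space of smooth $L_2$ $1$-forms $h$ with $\nabla h=0$ and $\nabla^*h=0$.

\begin{prop}\label{hodge}
{\rm(a)} $\HH$ is orthogonal to $\nabla W$ and injects into $H^1(U,E)$. Every smooth closed $L_2$ $1$-form can be written as $h+\nabla f$, with $h\in\HH$ and $f\in W$ smooth.

{\rm(b)} $J\HH=\HH$.

{\rm(c)} If $\alpha=h+\nabla f$ and $\beta=h'+\nabla f'$ are two such forms, then
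$$\int_U\langle\alpha\wedge\beta\rangle\wedge\lambda^{n-1}=(Jh,h').$$
\end{prop}

\proof (a) For $h\in\HH$ and $f\in W$ we have $(h,\nabla f)=\lim(h,\nabla(\zeta_kf))=0$. An exact element of $\HH$ lies in $\nabla W$ by Lemma \ref{hardy}(a), so it is zero. Given a closed form $\alpha$, let $\nabla f$ be its orthogonal projection to the closed subspace $\nabla W$. Then $h=\alpha-\nabla f$ is closed and coclosed as a distribution. By elliptic regularity $h$ is smooth, and hence so is $f$.

(b) Locally $E$ has parallel orthonormal frames, and $\omega$ is K\"ahler. So the Laplacian $\Box=\nabla\nabla^*+\nabla^*\nabla$ commutes with $J$, and $\Box\beta=0$ for $\beta=Jh$, $h\in\HH$. Integrating by parts in $(\Box\beta,\zeta_k^2\beta)=0$ gives
$$\|\zeta_k\nabla\beta\|^2+\|\zeta_k\nabla^*\beta\|^2\le2\sup|d\zeta_k|\,\|\beta\|\,\bigl(\|\zeta_k\nabla\beta\|+\|\zeta_k\nabla^*\beta\|\bigr).$$
The left side therefore tends to zero, and $\beta\in\HH$.

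(c) We have
\begin{align*}
\lambda^{n-1}-\omega^{n-1}&=d\Bigl(Jd\varphi\wedge\sum_{j=0}^{n-2}\omega^j\wedge\lambda^{n-2-j}\Bigr),\\
\langle\alpha\wedge\beta\rangle-\langle h\wedge h'\rangle&=d\bigl(\langle f,\beta\rangle-\langle h,f'\rangle\bigr).
\end{align*}
The first primitive is bounded and the second is integrable. By Stokes' formula we may replace $\lambda$ by $\omega$ in the integral, and then $\alpha,\beta$ by $h,h'$. Finally $\langle h\wedge h'\rangle\wedge\omega^{n-1}=\langle Jh\wedge Jh'\rangle\wedge\omega^{n-1}$, whose integral is $(Jh,h')$.\done

Now take $E=\tg$, with the inner product $B$.

\begin{lem}\label{residue}
The class of a smooth closed $L_2$ $1$-form $\alpha$ lies in $\Hp$.
\end{lem}

\proof Let $c$ be the cocycle of $\alpha$. Since $\Ad\rho(\gamma_i)$ is orthogonal, we must show that $p=B(c(\gamma_i),e)$ vanishes for each vector $e$ fixed by $\Ad\rho(\gamma_i)$. Take a small polydisc $Y$ centred on $D_i$ with $D\cap Y=\{z_1=0\}$. Then $e$ defines a parallel section over $Y\setminus D$. By (\ref{period}), the closed real form $\beta=B(\alpha,e)$ has period $p$ on the circles $|z_1|=s$. By Cauchy--Schwarz, the Euclidean integral of $|\beta|^2$ over such a circle is at least $p^2/(2\pi s)$. On the other hand
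$$\int_{Y\setminus D}\beta\wedge J\beta\wedge\lambda^{n-1}\le2^{n-1}\int_{Y\setminus D}\beta\wedge J\beta\wedge\omega^{n-1}<\infty ,$$
so $\beta$ is square integrable in the Euclidean metric. As $\int_0 ds/s$ diverges, $p=0$.\done

\section{A bounded family of connections and the $2$-form}

Let $T$ be a small coordinate ball in $\MS$ with centre $0$, and lift it to a smooth family $\rho_t\in Z$. The flat bundles $V_t$ form a smooth bundle over $T\times U$. We first compare them locally on $X$. (That the local monodromy is rigid was observed in \cite{BF}.)

\begin{lem}\label{local}
Let $Y\subset X$ be a polydisc in which $D$ is a union of coordinate hyperplanes. Over $Y\setminus D$ there are parallel homomorphisms $\phi_Y(t):V_0\to V_t$, smooth in $t$, with $\phi_Y(0)=1$.
\end{lem}

\proof The image of $\pi_1(Y\setminus D)$ in $\pi$ is generated by commuting elements $\delta_1,\dots,\delta_l$, each conjugate to some $\gamma_i$. The commuting unitary matrices $\rho_t(\delta_j)$ thus have eigenvalues independent of $t$. By Lagrange interpolation, the projector $P_\mu(t)$ onto their joint eigenspace with eigenvalues $\mu=(\mu_1,\dots,\mu_l)$ is a fixed polynomial in these matrices. So it is smooth in $t$. The matrix
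$$\phi_Y(t)=\sum_\mu P_\mu(t)P_\mu(0)$$
intertwines $\rho_0(\delta_j)$ with $\rho_t(\delta_j)$ for all $j$, and equals $1$ at $t=0$.\done

Call a form on $U$ with values in a flat bundle {\it tame} if, near each point of $X$, it is a finite sum $\sum\eta_j\otimes e_j$ with $\eta_j$ smooth across $D$ and $e_j$ parallel. In a {\it tame family} the $\eta_j$ depend smoothly on $t$ and the $e_j$ are fixed. Parallel sections of our bundles have constant length, and $X$ is compact. So a tame family is a smooth map from $T$ to $L_\infty$, and hence to $L_2$.

Below, $\tg$ and $\nabla$ belong to $\rho_0$, and $\partial_v$ is differentiation along a tangent vector $v$ to $T$.

\begin{prop}\label{gauge}
After shrinking $T$, there are unitary isomorphisms $\psi_t:V_0\to V_t$, smooth in $t$, which pull the connection of $V_t$ back to $\nabla_t=\nabla+A_t$, where $A_t$ is a tame family of $\tg$-valued $1$-forms and $A_0=0$. For $v\in T_t\MS$, the form $\partial_vA$ is $\nabla_t$-closed and represents $v$.
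\end{prop}

\proof Cover $X$ by finitely many polydiscs $Y_a$ as in Lemma \ref{local}, with homomorphisms $\phi_a(t)$, and let $\chi_a$ be a subordinate smooth partition of unity on $X$. Put $\phi=\sum\chi_a\phi_a$. Using the flat connections on the bundles of homomorphisms, we have
$$p:=\phi^*\phi=\sum_{a,b}\chi_a\chi_b\,\phi_a^*\phi_b,\qquad
\phi^*\nabla\phi=\sum_{a,b}\chi_a\,d\chi_b\,\phi_a^*\phi_b .$$
Let $Y$ be a small polydisc around a point of $X$, and $R$ the finite-dimensional algebra of parallel endomorphisms of $V_0$ over $Y\setminus D$. Each $\phi_a^*\phi_b$ which contributes on $Y$ is a smooth map $T\to R$. Hence $p$ and $\phi^*\nabla\phi$ are tame families.

At $t=0$ we have $p=1$, so after shrinking $T$ we have $|p-1|<1/2$ everywhere. The binomial series in $R$ shows that $p^{\pm1/2}$ are tame families. Then $\psi=\phi p^{-1/2}$ is unitary, and
$$A=\psi^{-1}\nabla\psi=p^{-1/2}(\phi^*\nabla\phi)p^{-1/2}+p^{1/2}\nabla(p^{-1/2})$$
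is a tame family. It is skew-Hermitian because both connections are unitary.

Lift $\psi_t$ to a map $\tilde U\to G$, so that $\psi_t(\gamma x)=\rho_t(\gamma)\psi_t(x)\rho_0(\gamma)^{-1}$ and $A=\psi^{-1}d\psi$. Then $\psi(\partial_vA)\psi^{-1}=d\xi$ with $\xi=(\partial_v\psi)\psi^{-1}$. This $\xi$ satisfies (\ref{period}) for $\rho_t$, with $c=(\partial_v\rho)\rho^{-1}$, which proves the last claim.\done

Every tangent vector to $\MS$ thus has a bounded closed representative, and so by Proposition \ref{hodge}(a) a unique harmonic one. Conversely, every harmonic form represents a tangent vector, by Lemma \ref{residue}. Therefore
\begin{equation}\label{tangent}
T_{[\rho]}\MS=\Hp\simeq\HH .
\end{equation}
Through this isomorphism, $J$ and the $L_2$ product give a complex structure $J$ and a $J$-invariant inner product $g$ on each tangent space. We define $F$ by (\ref{F}), using any smooth closed $L_2$ representatives. By Proposition \ref{hodge}(c) the choice does not matter, and
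\begin{equation}\label{Fg}
F(x,y)=g(Jx,y).
\end{equation}

The next statement is not used in the proofs of the theorems.

\begin{prop}\label{same}
The form $F$ is the one defined in \cite{BF}: the intersection product on $IH^1(X,\tg)$, multiplied by $[\lambda]^{n-1}$ and evaluated on $X$.
\end{prop}

\proof Let $j:U\to X$ be the inclusion and $IC$ the intersection complex, normalized to restrict to $\tg$ in degree $0$. We use three formal properties of its construction \cite{GMac}.
\begin{itemize}
\item Its lowest cohomology sheaf is $j_*\tg$, in degree $0$. This gives a map $j_*\tg\to IC$.
\item By the cosupport condition $H^1_D(X,IC)=0$, so $IH^1(X,\tg)$ injects into $H^1(U,\tg)$.
\item The intersection product comes from a morphism $IC\otimes IC\to\R_X$ which extends $B$.
\end{itemize}
The composite $j_*\tg\otimes j_*\tg\to\R_X=j_*\R_U$ is a map of sheaves, so it is determined on $U$ and equals $B$. On classes coming from $H^1(X,j_*\tg)$, the intersection product is therefore the ordinary cup product. By the ordinary Poincar\'e lemma, tame forms are a fine resolution of $j_*\tg$, and in it this cup product is $B(\alpha\wedge\beta)$. Proposition \ref{gauge}, taken at $t=0$, gives each tangent vector a tame closed representative. So the pairing is (\ref{F}).\done

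\section{The form $F$ is symplectic}

On a chart $T$ as in Proposition \ref{gauge} we have
$$F(v,w)=\int_UB(\partial_vA\wedge\partial_wA)\wedge\lambda^{n-1}.$$
This is the exterior derivative of the smooth $1$-form
$$v\mapsto\frac12\int_UB(A\wedge\partial_vA)\wedge\lambda^{n-1}$$
on $T$, so $F$ is smooth and closed. By (\ref{Fg}), $F(x,Jx)=g(x,x)>0$ for $x\ne0$, so $F$ is non-degenerate. Theorem \ref{T1} follows.

\medskip

\remark Theorem \ref{T1} holds for any non-degenerate invariant form $B'$ on $\g$. The proof of closedness is the same. Moreover $B'=B(S\cdot,\cdot)$ for a $G$-equivariant automorphism $S$ of $\g$, so the new $2$-form is $F(S\cdot,\cdot)$, which is non-degenerate.

\section{The form $F$ is K\"ahler}

In view of (\ref{Fg}) and Theorem \ref{T1}, it remains to show that $J$ is smooth and integrable. A bracket of two $L_2$ objects need not be $L_2$, and the following lemma deals with this. In it, $E$ is any bundle as in Section 4.

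\begin{lem}\label{moser}
Let $\alpha=h+\nabla f$ as in Proposition \ref{hodge}(a), with $\alpha$ bounded. Then $|f|\,|\nabla f|$ and $|f|\,|h|$ are square integrable.
\end{lem}

\proof For $\varepsilon>0$ put $q=|f|^2/(1+\varepsilon|f|^2)$. This function is bounded, and $dq=2\langle f,\nabla f\rangle/(1+\varepsilon|f|^2)^2$. Hence
$$|\nabla(qf)|\le3q|\nabla f|,\qquad\langle\nabla f,\nabla(qf)\rangle\ge q|\nabla f|^2 .$$
In particular $qf\in W$, so $\nabla(qf)$ is orthogonal to $h$. With $M=\sup|\alpha|$ we get
$$\int q|\nabla f|^2\le(\alpha,\nabla(qf))\le3M\int q|\nabla f|\le3M\|f\|\Bigl(\int q|\nabla f|^2\Bigr)^{1/2}.$$
Letting $\varepsilon\to0$ gives $\int|f|^2|\nabla f|^2\le9M^2\|f\|^2$. Finally $|h|\le M+|\nabla f|$.\done

We work on a chart $T$ as in Proposition \ref{gauge}. Since $A_t$ is bounded, the space $W$ is the same for all the connections $\nabla_t$ on $\tg$. By Schur's lemma their parallel sections are also the same, namely the imaginary scalars. Let $W'\subset W$ be the $L_2$-orthogonal complement of these.

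The operators $\nabla_t:W'\to L_2$ depend smoothly on $t$, and each is bounded below by Lemma \ref{hardy}(b). For a vector field $v$ on $T$, the decomposition of Proposition \ref{hodge}(a) is therefore
\begin{equation}\label{dec}
\partial_vA=h_v+\nabla_tf_v,\qquad f_v=(\nabla_t^\dagger\nabla_t)^{-1}\nabla_t^\dagger\,\partial_vA ,
\end{equation}
where $\dagger$ denotes the Hilbert space adjoint for a fixed norm on $W'$. Thus $f_v\in W$ and $h_v\in L_2$ depend smoothly on $t$. It follows that $g(v,w)=(h_v,h_w)$ is smooth, and by (\ref{Fg}) so is $J$.

Extend (\ref{dec}) complex linearly in $v$. On $1$-forms $J$ has eigenvalue $\sqrt{-1}$ exactly on type $(0,1)$. So a complex vector field $v$ is of type $(1,0)$ if and only if the form $h_v$ is of type $(0,1)$. Let $v,w$ be two such fields. We differentiate (\ref{dec}), using
$$\partial_v(\nabla_tf_w)=\nabla_t\partial_vf_w+[h_v+\nabla_tf_v,\,f_w],$$
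and antisymmetrize in $v,w$. The result is
\begin{equation}\label{bracket}
\begin{split}
\partial_{[v,w]}A={}&\bigl(\partial_vh_w-\partial_wh_v+[h_v,f_w]-[h_w,f_v]\bigr)\\
&+\nabla_t\bigl(\partial_vf_w-\partial_wf_v+[f_v,f_w]\bigr).
\end{split}
\end{equation}

Fix $t$, and apply Lemma \ref{moser} to the bounded form $(\partial_vA,\partial_wA)$ with values in $\tg_\C\oplus\tg_\C$. It shows that $[h_v,f_w]$, $[h_w,f_v]$ and $\nabla_t[f_v,f_w]$ are in $L_2$. By Lemma \ref{hardy}(a), then, $[f_v,f_w]\in W$. So the first line on the right of (\ref{bracket}) is an $L_2$ form of type $(0,1)$, and the second lies in $\nabla_tW$.

Now project (\ref{bracket}) orthogonally onto the harmonic space of $\nabla_t$. The projection kills $\nabla_tW$ by Proposition \ref{hodge}(a). It commutes with $J$ by Proposition \ref{hodge}(b), since $J$ is an isometry. Hence $h_{[v,w]}$ is of type $(0,1)$, which means that $[v,w]$ is of type $(1,0)$. By the Newlander--Nirenberg theorem, an almost complex structure whose $(1,0)$ vector fields are closed under the bracket is integrable. The proof of Theorem \ref{T2} is complete.

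\medskip

\remark The splitting of (\ref{tangent}) by types is the Hodge decomposition of the first $L_2$ cohomology in the Poincar\'e metric. Thus $J$ is the complex structure considered in \cite{BF}, up to the choice of sign.

\end{document}
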